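\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\V{\mathcal V}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Convergence and Finiteness in the Spectral Parameter Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a formally removable parameter in a zero curvature representation is removable. For a nonresonant representation of any Cauchy--Kovalevskaya system in two variables, we prove that all deformations have bounded jet order modulo gauge and that the first gauge cohomology group is finite-dimensional. Absence of formal obstructions is then necessary and sufficient for an analytic spectral parameter to exist.
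\end{abstract}

\section{Introduction}

A system in two independent variables $x,y$ is commonly recognized as integrable through a {\it zero curvature representation}. This is a pair of functions $A,B$, with values in a matrix Lie algebra $\g$, such that
\begin{equation}\label{zcr}
D_yA-D_xB+[A,B]=0
\end{equation}
follows from the system. Soliton theory needs a pair depending on a parameter $\lambda$ that no gauge transformation
$$
A'=D_xS\,S^{-1}+SAS^{-1},\qquad B'=D_yS\,S^{-1}+SBS^{-1}
$$
can remove, where $S$ takes values in the Lie group $G$ of $\g$. Often, as in surface theory, only a single pair $A_0,B_0$ is at hand. The spectral parameter problem asks whether it belongs to such a family.

Marvan~\cite{M10} approached the problem by expanding in powers of $\lambda$. He proved that if the first horizontal gauge cohomology group $H^1$ of $A_0,B_0$ vanishes, then any parameter is formally removable. Otherwise one solves linear equations for the successive coefficients, and an unsolvable equation is an obstruction. The method led to a classification of integrable Weingarten surfaces~\cite{BM}. It leaves three gaps. Removability is only formal. Each computation covers only a jet order chosen in advance. Finally, when no obstruction turns up, nothing follows about the existence of a family.

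Other work addresses parts of these questions. A parameter is known to be removable if the $\lambda$-derivative of the family is a coboundary for all $\lambda$, with a smooth primitive~\cite{M02,KK}. Families can be produced by symmetries, when suitable ones exist~\cite{Cie,CF}. Igonin and Manno~\cite{IM1,IM2,IM3} describe representations of order $\le p$ of an evolution equation by a Lie algebra $\mathbb F^p$, given by infinitely many generators and relations. For equations of KdV type they show that raising $p$ eventually adds only central extensions. We know of no earlier general result on convergence, or on a bound for the order.

In this paper we close the first gap for all systems in evolutionary form (Proposition~\ref{removal}). We close the other two for all systems of Kovalevskaya type, whether hyperbolic, elliptic or dispersive, provided that $A_0,B_0$ is {\it nonresonant} (Theorem~\ref{main}). In the usual examples this means only that no line in $\g$ is covariantly constant along a characteristic direction. The algebra $\g$ is fixed throughout, and everything is local and complex analytic.

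\section{Characteristic elements and their linearization}
\label{sec:char}

Consider a system
\begin{equation}\label{sys}
u^i_y=F^i(x,y,u,u_1,\dots,u_n),\qquad i=1,\dots,m,\quad n\ge1,
\end{equation}
where $u_k$ is the $k$th $x$-derivative of $u$. Its diffiety has coordinates $x,y,u^i_k$. Every function depends on finitely many of them, and the highest $k$ involved is its {\it order}.

We work on a polydisc $U$ in these coordinates and write $K$ for the field of meromorphic functions on $U$. To {\it shrink} $U$ is to pass to a smaller polydisc, not necessarily concentric. In this way finitely many elements of $K$ can be made holomorphic, and a finite extension of $K$ can be absorbed into $K$. By $\V_k$ we denote the space of vector fields $\sum_{l\ge k}f^i_l\,\partial/\partial u^i_l$ with $f^i_l\in K$, infinite sums included.

Write $T$ for $D_x$ when it serves as an operator symbol. The linearization $\ell_f$ of a function $f$ is the row with entries $\sum_k(\partial f/\partial u^i_k)T^k$, and $\ell=\ell_F$ is an $m\times m$ matrix. We have $\ell_{D_xf}=T\ell_f$ and $\ell_{D_yf}=D_y\ell_f+\ell_f\ell$, where $D_y$ acts on coefficients.

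Given a zero curvature representation, put $\hat D_x=D_x-\ad A$ and $\hat D_y=D_y-\ad B$. These operators commute, and $H^1$ is the space of pairs $a,b$ with $\hat D_ya=\hat D_xb$ modulo the pairs $\hat D_x\sigma,\hat D_y\sigma$. On operators with coefficients in $\g$ we let $\hat D_y$ act coefficientwise and set $\hat D_x\circ zT^k=(\hat D_xz)T^k+zT^{k+1}$. A hat over any operator means that $T$ is replaced with $\hat D_x$. A star denotes the formal adjoint.

Division with remainder gives unique decompositions
\begin{equation}\label{div}
\ell_A=\hat D_x\circ W+C,\qquad C\ell=\hat D_x\circ\Theta+\hat\ell^*C .
\end{equation}
Here $W$ and $\Theta$ are rows of operators, $\ord\Theta<n$, and $C_i=\sum_k(-\hat D_x)^k\,\partial A/\partial u^i_k$ is the {\it characteristic element} of Marvan and Sakovich~\cite{M93,Sak} (see also~\cite{Jah}). We write $C$ as a row or a column as convenient. Under gauge transformations $C$ is conjugated, while $W'=SWS^{-1}+\ell_S\,S^{-1}$.

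Linearizing \eqref{zcr} gives $\hat D_y\ell_A+\ell_A\ell=\hat D_x\circ\ell_B$. Insert \eqref{div} and compare remainders and quotients to get
\begin{equation}\label{adj}
\hat D_yC+\hat\ell^*C=0,\qquad \ell_B=\hat D_yW+W\ell+\Theta .
\end{equation}
For a $\g$-valued function $\sigma$ define the covariant linearization $\nabla\sigma=\ell_\sigma-[W,\sigma]$. Its coefficients are $\nabla_{ik}\sigma$, where $\nabla_{ik}=\partial/\partial u^i_k-\ad W_{ik}$. From \eqref{div} and \eqref{adj},
\begin{equation}\label{comm}
\begin{aligned}
\nabla(\hat D_x\sigma)&=\hat D_x\circ\nabla\sigma-[C,\sigma],\\
\nabla(\hat D_y\sigma)&=\hat D_y\nabla\sigma+(\nabla\sigma)\ell-[\Theta,\sigma].
\end{aligned}
\end{equation}
Let $L$ be the matrix with rows $\nabla C_i$. Apply $\nabla$ to the first equation in \eqref{adj}, using \eqref{comm} and $\nabla(f\sigma)=f\nabla\sigma+\sigma\ell_f$. The result is
\begin{equation}\label{Leq}
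\ord\bigl(\hat D_yL+L\ell+\hat\ell^*\circ L\bigr)\le 2n .
\end{equation}
These computations are formal. They remain valid when the components of $A,B$ lie in a commutative differential ring whose elements have finite order, such as $K[\lambda]/(\lambda^{l+1})$.

\begin{lemma}\label{centr}
Suppose that $\hat D_x\sigma=\hat D_y\sigma=0$ has no nonzero solution on any open subset of $U$. Then, for some $s$, the list $\Phi=(\hat D_x^kC_i)_{k\le s,\,i\le m}$ has zero centralizer in $\g\otimes K$.
\end{lemma}

\begin{proof}
The centralizer $Z$ of all $\hat D_x^kC_i$ is stable under $\hat D_x$ and, by \eqref{adj}, under $\hat D_y$. Having a basis of finite order, it is stable under $\nabla_{ik}$ for large $k$. Since $[\nabla_{ik},\hat D_x]=\nabla_{i,k-1}$ for $k\ge1$, it is stable under all $\nabla_{ik}$.

On $Z$ the bracket terms in \eqref{comm} vanish. The operators $R_{kl}=[\nabla_{ik},\nabla_{jl}]$ vanish for large $k$, and on $Z$ they satisfy $[R_{kl},\hat D_x]=R_{k-1,l}+R_{k,l-1}$, where terms with a negative index are zero. By descending induction on $k$ they all vanish on $Z$. Thus $\hat D_x,\hat D_y,\nabla_{ik}$ define a flat connection on $Z$, which comes from a finite jet space. If $Z\ne0$, it has a nonzero local horizontal section, contrary to assumption.
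\end{proof}

\section{Restriction. From formal to analytic removability}

\begin{definition}
An {\it expansion of length} $l\le\infty$ is a pair $\sum_{k\le l}A_k\lambda^k$, $\sum_{k\le l}B_k\lambda^k$ satisfying \eqref{zcr} modulo $\lambda^{l+1}$, with coefficients of arbitrary finite orders, analytic near a point. It is {\it trivial} if a gauge transformation with $S|_{\lambda=0}=E$ takes it to $A_0,B_0$. An {\it analytic family} is a zero curvature representation of finite order, analytic in $\lambda$ and equal to $A_0,B_0$ at $\lambda=0$. Its parameter is {\it formally removable} if all its finite truncations are trivial. It is {\it removable} if a gauge transformation analytic in $\lambda$ takes the family to $A_0,B_0$.
\end{definition}

\begin{proposition}\label{removal}
For any system \eqref{sys}, any $\g$ and any point, a formally removable parameter is removable.
\end{proposition}

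\begin{proof}
The form
$$
\Gamma(\lambda)=A\,dx+B\,dy+\sum W_{ik}\,(du^i_k-u^i_{k+1}\,dx-D_x^kF^i\,dy)
$$
lives on a finite jet space and transforms as a connection, $\Gamma'=dS\,S^{-1}+S\Gamma S^{-1}$. Parallel transport along the rays issuing from the given point is analytic in $\lambda$. Using it as a gauge transformation, we may assume that $\Gamma(\lambda)$ vanishes on these rays.

A transformation that trivializes the truncation of length $k$ is then constant along the rays modulo $\lambda^{k+1}$. Hence the Taylor coefficients $\Gamma_I(\lambda)\in\g$ at the point satisfy $\Gamma_I(\lambda)\equiv\Ad g_k(\lambda)\,\Gamma_I(0)$ modulo $\lambda^{k+1}$, with $g_k(\lambda)\in G$ and $g_k(0)=E$.

Let $\mathfrak c$ be the centralizer of all $\Gamma_I(0)$, and let $\mathfrak m$ be a complement to it in $\g$. Factoring $g_k=e^{\xi_k}e^{\eta_k}$ with $\xi_k\in\mathfrak m$, $\eta_k\in\mathfrak c$, we may replace $g_k$ with $e^{\xi_k}$. Choose a finite list $v(\lambda)$ of Taylor coefficients such that $v(0)$ has centralizer $\mathfrak c$. The map $\xi\mapsto\Ad e^\xi\,v(0)$ is an immersion of $\mathfrak m$ near zero. Applying an analytic left inverse to $v(\lambda)$, we get an analytic $\xi(\lambda)$ congruent to $\xi_k$ modulo $\lambda^{k+1}$ for every $k$. Therefore $\Gamma(\lambda)=\Ad e^{\xi(\lambda)}\,\Gamma(0)$.
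\end{proof}

By \cite[Prop.~1]{M10}, $H^1=0$ implies formal removability. So we obtain the following.

\begin{corollary}
If the group $H^1$ of $A_0,B_0$ vanishes for germs at a point, then the parameter of every analytic family through $A_0,B_0$ is removable near that point.
\end{corollary}

\section{Nonresonance. The main result}

We say that \eqref{sys} is of {\it Kovalevskaya type} if there are integers $w_i$ such that $\ord\ell_{ij}\le1+w_j-w_i$. Every Cauchy--Kovalevskaya system takes this form once the lower $y$-derivatives are introduced as new unknowns. Equations such as KdV qualify with $y$ as the space variable.

Let $\Psi$ be the skew field of formal series $\sum_{q\le q_0}f_qT^q$, where $f_q\in K$ and $q\in\frac1r\mathbb Z$. The adjoint extends to $\Psi$ by $(T^q)^*=e^{\pi{\rm i}q}T^q$. Hats extend through the Leibniz rule for $\hat D_x^q$. The next lemma adapts the classical reduction of Turrittin and Levelt~\cite{Tur,Lev}. For a diagonalizable symbol it corresponds to the formal diagonalization used in the symmetry approach~\cite{MSY}.

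\begin{lemma}\label{LT}
Let \eqref{sys} be of Kovalevskaya type. After shrinking $U$, there are $r$ and $\Xi\in GL(m,\Psi)$ such that $\Lambda=\Xi^{-1}(\ell\,\Xi-D_y\Xi)$ is block upper triangular and
$$
\Lambda=\diag(\varphi_jE+M_j)+(\text{terms of negative order}).
$$
Here $M_j$ is a $\mu_j\times\mu_j$ matrix over $K$, and $\varphi_j=v_jT+\sum_{0<q<1}\varphi_{jq}T^q$ is scalar.
\end{lemma}

\begin{proof}
Regard $\Psi^m$ as a right vector space with the operator $\partial=D_y-\ell$. The columns of $\Xi$ form a basis in which $\partial$ reads $D_y-\Lambda$. Extend $K$ and enlarge $r$ so as to make a chain of $\partial$-stable subspaces as long as possible. In an adapted basis, $\Lambda$ is block upper triangular. Multiplying the basis of the $j$th block by $T^{k_j}$, with $k_1\gg k_2\gg\cdots$, gives the off-diagonal blocks negative order and changes $M_j$ only by a scalar. It therefore suffices to treat one block, of dimension $\mu$, which stays irreducible under all extensions.

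For a scalar $\varphi$ of order $\le1$ put $\partial_\varphi w=\partial w+w\varphi$. In coordinates,
$$
\partial_\varphi\eta=(D_y\eta+\eta\varphi-\varphi\eta)-(\Lambda-\varphi)\eta,
$$
and the first bracket does not raise the order. Let $\rho(\varphi)$ be the infimum of all $\rho\ge0$ such that $\partial_\varphi^k$ raises the order by at most $k\rho+O(1)$. It does not depend on the basis. Rescaling the original basis by $T^{-w_i}$ shows that $\rho(0)\le1$.

Suppose that $\Lambda-\varphi=MT^q+\dots$ in some basis, with $q>0$. Then $\rho(\varphi)<q$ if $M$ is nilpotent, and $\rho(\varphi)=q$ otherwise. Moreover, $M$ has only one eigenvalue. For otherwise we may take $M=\diag(M',M'')$ with disjoint spectra. Since $Y\mapsto M''Y-YM'$ is invertible, the Riccati equation for a stable graph over the first summand can then be solved term by term, contradicting irreducibility.

Now take $w\ne0$, write $\partial_\varphi^\mu w=\sum_{k<\mu}(\partial_\varphi^kw)b_k$, and put $q=\max_k\ord b_k/(\mu-k)$. If $q\le0$, then $\Lambda-\varphi$ has order $\le0$ in the basis $\partial_\varphi^kw$, as required. If $q>0$, then in the basis $(\partial_\varphi^kw)T^{-kq}$ we have $\Lambda-\varphi=MT^q+\dots$, where $-M$ is a companion matrix that is not nilpotent. So $q=\rho(\varphi)$, and $M$ has a single eigenvalue $c\ne0$. As $\tr M\ne0$, we have $c\in K$ and $q=\ord b_{\mu-1}\in\frac1r\mathbb Z$. Replacing $\varphi$ with $\varphi+cT^q$ decreases $\rho$ strictly. Started at $\varphi=0$, the process ends after at most $r$ steps.
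\end{proof}

The fields $X_j=D_y-v_jD_x$ are the characteristic directions. Put $\hat X_j=\hat D_y-v_j\hat D_x$.

\begin{definition}\label{nonres}
The representation $A_0,B_0$ is {\it nonresonant} if, for some choice of $\Xi$, none of the equations
\begin{align}
&\hat D_xz=\hat D_yz=0, && z\in\g,\label{N0}\\
&\hat X_jz+M_j^{\top}z=hz, && z\in\g^{\mu_j},\label{N1}\\
&\hat X_jz+M_i^{\top}z+zM_j=hz\quad(v_i=v_j), && z\in\g^{\mu_i\times\mu_j},\label{N2}
\end{align}
has a nonzero solution on an open subset of $U$, whatever the scalar function $h$.
\end{definition}

The entries of a solution span an $\hat X_j$-stable subspace of $\g$. So it suffices that no nonzero subspace of dimension $\le\max\mu_i^2$ be locally stable under any $\hat X_j$.

In practice the blocks are easy to find. Suppose that, after the unknowns are rescaled by powers of $T$, we have $\ell=MT^q+\dots$, where $0<q\le1$ and $M$ has simple spectrum. By the splitting argument above, all $\mu_j$ equal $1$. The $v_j$ are the eigenvalues of $M$ if $q=1$, and they vanish if $q<1$. Nonresonance then says exactly that {\it no line in $\g$ is locally stable under any $\hat X_j$}.

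\begin{theorem}\label{main}
Let \eqref{sys} be of Kovalevskaya type and let $A_0,B_0$ be nonresonant. After shrinking $U$, there is an integer $p$ such that the following hold at all points of $U$.
\begin{enumerate}
\item[\rm(i)] Every expansion and every analytic family is gauge equivalent to one of order $\le p$.
\item[\rm(ii)] The group $H^1$, with no restriction on the order, is finite-dimensional.
\item[\rm(iii)] An expansion that can be prolonged to every finite length is the initial part of an analytic family, near any point of its domain outside a proper analytic subset.
\item[\rm(iv)] The pair $A_0,B_0$ belongs to an analytic family with a nonremovable parameter, near some point of $U$, if and only if there is an $e$ with the following property: for every finite $l\ge e$ there is an expansion of length $l$ and order $\le p$ whose truncation of length $e$ is nontrivial.
\end{enumerate}
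\end{theorem}

In (iii) the given expansion has finite length, and its prolongations need not be compatible with one another. In (iv) we allow $e>1$ because a nontrivial family need not have a nontrivial linear term. The next three sections contain the proof, and the hypotheses of the theorem are assumed in all of them.

\section{Normalization. The jet order}

As in~\cite{M93}, we fix the gauge by a condition on characteristic elements. Let $\Phi_0$ be the list of Lemma~\ref{centr} for $A_0,B_0$. Choose a $K$-linear map $\pi$ such that $\pi[\sigma,\Phi_0]=\sigma$ for all $\sigma\in\g\otimes K$, and shrink $U$ so that $\pi$ is holomorphic. We call $A,B$ {\it normalized} if
\begin{equation}\label{slice}
\pi\Phi=\pi\Phi_0 .
\end{equation}

The transformation $\exp(\lambda^k\sigma)$ changes $\pi\Phi$ by $\lambda^k\sigma$ modulo $\lambda^{k+1}$. Hence each expansion is gauge equivalent to exactly one normalized expansion. In particular, $H^1$ is isomorphic to the space of normalized expansions of length one. The implicit function theorem, applied to $\pi\Ad e^\sigma\,\Phi=\pi\Phi_0$, normalizes analytic families as well. So (i) follows from the next proposition.

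\begin{proposition}\label{order}
Let $p_0$ bound the orders of the functions in $\pi$ and $\Phi_0$, and let $d=\ord\Xi+\ord\Xi^{-1}$. Every normalized expansion has order at most
$$
p=n+\max\bigl(p_0,\ 2n+\lfloor2d\rfloor+s\bigr).
$$
\end{proposition}

\begin{proof}
We may assume that the length is finite. By \eqref{Leq}, the operator $\tilde L=\hat\Xi^*\circ L\,\Xi$ satisfies
$$
\ord\bigl(\hat D_y\tilde L+\tilde L\Lambda+\hat\Lambda^*\circ\tilde L\bigr)\le2n+2\ord\Xi .
$$
Suppose that $\nu=\ord\tilde L$ exceeds the right-hand side. Choose a block $\tilde L_{ij}=zT^\nu+\dots$ with $z\neq0$. Then
$$
\ord\bigl(\hat D_y\tilde L_{ij}+\tilde L_{ij}(\varphi_j+M_j)+(\hat\varphi_i^*+M_i^\top)\circ\tilde L_{ij}\bigr)<\nu .
$$
The terms of order above $\nu$ show that $\ord(\varphi_j+\varphi_i^*)\le0$, and in particular $v_i=v_j$. Moving a power $T^q$ with $q<1$ past a coefficient produces only terms of order below $\nu$. So the coefficient of $T^\nu$ gives $\hat X_jz+M_i^\top z+zM_j=hz$ with a scalar $h\in K$. The lowest nonzero coefficient of $z$ in $\lambda$ then solves \eqref{N2} for $A_0,B_0$, which is impossible.

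Thus $\ord L\le2n+2d$, and \eqref{comm} gives $\ord\nabla\Phi\le2n+2d+s$. For $k>p-n$ it follows that $\partial\Phi/\partial u^i_k=[W_{ik},\Phi]$. By \eqref{slice}, $\pi$ annihilates the left-hand side. The map $\sigma\mapsto\pi[\sigma,\Phi]$ is invertible, being the identity modulo $\lambda$. Hence $W_{ik}=0$, that is, $\ord W\le p-n$. By \eqref{div} and \eqref{adj}, both $\ell_A$ and $\ell_B$ have order $\le p$.
\end{proof}

\section{The linearized problem. Finiteness}

A bound on the order does not exclude arbitrary functions in the general solution. Nor would finiteness at $\lambda=0$ alone give convergence. For instance, $z-\lambda z_x=1/(1-x)$ has a unique formal solution, and it diverges. We need finiteness uniformly in $\lambda$, and therefore work over a ring.

Let $R$ be a Noetherian local $K$-algebra with residue field $K$. Let $N$ be an $R$-module, and make $R\oplus N$ a ring by $N^2=0$. Assume that the coordinate derivations of $K$ extend to commuting derivations of $R\oplus N$ preserving $R$, its maximal ideal and $N$. Assume also that every element has finite order.

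\begin{proposition}\label{finite}
Let $A+a$, $B+b$ be a normalized zero curvature representation of order $\le p$ over $R\oplus N$, where $A,B$ reduce to $A_0,B_0$ modulo the maximal ideal of $R$. Then the components of $a,b$ and all their partial derivatives span a finitely generated $R$-module.
\end{proposition}

We first draw a consequence from \eqref{N1}. Fix $j$ and $k$, and put $P=\hat X_j+M_j^\top$, acting on $\g^{\mu_j}$-valued functions. Let $\mathfrak L$ be the smallest $K$-space of operators that contains $\V_k$ and is closed under commutators and under $\ad P$. Each of its elements is the sum of a matrix and a vector field from $KT+\V_0$, which we call its {\it symbol}. Let $\h\subset\mathfrak L$ consist of the elements with zero symbol. Let $\h^l$ be the $l$th term of its lower central series.

\begin{lemma}\label{hol}
For the representation $A_0,B_0$ and every $l$, the matrices in $\h^l$ have zero common kernel.
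\end{lemma}

\begin{proof}
Both $\h$ and $\h^l$ are ideals in $\mathfrak L^+=\mathfrak L+KP$. So the common kernel is $\mathfrak L^+$-stable, and $\h$ acts on it through a nilpotent Lie algebra. Suppose that it is nonzero. After shrinking $U$, Lie's theorem gives a nonzero subspace $Y$ of it, consisting of the vectors on which every $e\in\h$ acts as a scalar $\chi(e)$.

Let $w\in Y$ be nonzero, and let $Z\in\mathfrak L^+$ have symbol $\xi$. On the span of $w,Zw,Z^2w,\dots$ each $e\in\h$ is triangular, with diagonal entries $\chi(e)$. The identity $\tr[Z,e]=\xi(\tr e)$ on this span gives $\chi([Z,e])=\xi(\chi(e))$. Hence $eZw=\chi(e)Zw$, and $Y$ is $\mathfrak L^+$-stable.

In a basis of $Y$, the traceless part of the matrix of $Z$ depends only on $\xi$. It defines a flat connection along the involutive distribution $\Delta$ of all symbols. Take $k'\ge k$ greater than the orders of the basis vectors, so that the fields in $\V_{k'}$ have zero matrices. Complete $\V_{k'}$ to $\Delta$ by finitely many fields in reduced echelon form, involving only the coordinates of order $<k'$. By involutivity and flatness, their coefficients and their matrices have order $<k'$. The Frobenius theorem on this finite jet space gives a nonzero local horizontal section $z$. It satisfies $Pz=hz$, contrary to \eqref{N1}.
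\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
Write $\delta$ for the $N$-component, so that $\delta A=a$, and let hats refer to $A,B$. We have $\hat D_ya=\hat D_xb$ and $\pi\,\delta\Phi=0$. The map $\sigma\mapsto\pi[\sigma,\Phi]$ is invertible over $R$.

{\it Step 1. The rings.} Let $\D^0$ be the enveloping ring generated by $R$ and $\V_0$, and let $\D=\D^0[T]$. Both are filtered by the number of vector fields. The module spanned by the components of $a$ is denoted by $\D a$.

By \eqref{adj}, $\hat D_y\Phi$ is a $K$-linear combination of the $\hat D_x^kC_i$, whose $N$-components lie in $\D a$. Applying $D_y$ to $\pi\,\delta\Phi=0$ therefore shows that $\pi[b,\Phi]$, and hence $b$, has components in $\D a$. So does $D_ya$. Thus $\D a$ is the module in question, and we may assume that $N=\D a$.

Let $\M$ be the ring of series $\sum T^qQ_q$, where $q\in\frac1r\mathbb Z$ and $Q_q\in\D^0$, such that only finitely many terms have total order $q+\ord Q_q$ above any given bound. Multiplication is defined by
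$$
QT^q=\sum_{i\ge0}(-1)^i\binom qi\,T^{q-i}(\ad T)^iQ .
$$
This is a formal version of the microdifferential operators of~\cite{SKK}. The ring $\M$ contains $\D$ and $\Psi$, and it is complete for the filtration $\M_\nu$ by total order. We have $[\M_\mu,\M_\nu]\subset\M_{\mu+\nu-1}$ and $[D_y,\M_\nu]\subset\M_\nu$. The operator $D_y$ acts on $\tilde N=\M\otimes_\D N$. Steps 2--4 show that $\tilde N=0$.

{\it Step 2. Generators.} The matrix $\hat D_x$ is invertible over $\M$. Put $\sigma=\hat D_x^{-1}a$, so that also $b=\hat D_y\sigma$. The operation $\delta'=\delta-\ad\sigma$ is $K$-linear and commutes with $\hat D_x$ and $\hat D_y$. Hence $c=\delta'C$ satisfies $\hat D_yc+\hat\ell^*c=0$, and $\delta'\Phi=(\hat D_x^kc_i)$. From $0=\pi\,\delta\Phi=\pi[\sigma,\Phi]+\pi\,\delta'\Phi$ we see that $\sigma$, and so $a$, is expressed through $c$.

Consequently $\tilde N$ is generated by $\tilde c=\hat\Xi^*c$, which satisfies the block lower triangular system $\hat D_y\tilde c+\hat\Lambda^*\tilde c=0$. Suppose that $\tilde N\ne0$. Let $j$ be the least index such that the blocks $\tilde c_1,\dots,\tilde c_j$ generate $\tilde N$. The submodule generated by the first $j-1$ blocks is $D_y$-stable. The quotient by it is nonzero and is generated by $w=\tilde c_j$. We work in this quotient until the end of Step~4.

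Call an operator $Q$ {\it small} if $Qw=Hw$ for a matrix $H$ over $\M$ of negative order. Note that $\hat D_x^q-T^q$ has negative order for $q<1$. So the equation for $w$ says that $P+\psi_0$ is small for some scalar $\psi_0\in\M_{1-1/r}$. Here $P$, and below $\mathfrak L$ and $\h$, are formed with $A,B$.

{\it Step 3. For large $k$, every $V\in\V_k$ is small.} We have $w=Qa$ and $a=Q'w$ for some matrices $Q,Q'$ over $\M$. It is therefore enough to show that, given $\nu$, we have $VQa\in\M_\nu a$ for all $V\in\V_k$ and large $k$.

Modulo $\M_{\nu-1}$, the entries of $Q$ are finite sums of terms $T^qQ_q$. The elements $Q_qa$ have finite order, and $(\ad T)^iV\in\V_{k-i}$ for $i\le k$. So when $VT^q$ is expanded by the multiplication rule, the terms with $i\le k-k_1$ annihilate $Q_qa$, with $k_1$ independent of $k$. The remaining terms contribute an element of $\M_\nu a$ once $k$ is large.

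{\it Step 4. Commutators.} Let $Q,Q'$ be small, with $Qw=Hw$ and $Q'w=H'w$. Suppose that each is the sum of a constant multiple of $D_y$, a scalar from $\M_1$ and a matrix over $\M_0$. Then $[Q,Q']$ has the same form. It is small, because
$$
[Q,Q']w=\bigl([Q,H']-[Q',H]+[H',H]\bigr)w .
$$
Moreover, the commutator of a matrix over $R$ with a scalar from $\M_{1-1/r}$ has negative order.

Start from $\V_k$ and $P+\psi_0$. By induction, for every $Z\in\mathfrak L$ there is a scalar $\psi\in\M_{1-1/r}$ such that $Z+\psi$ is small. For $Z,Z'\in\h$ we have $[Z+\psi,Z'+\psi']=[Z,Z']+[\psi,\psi']$ up to terms of negative order. So for $Z\in\h^l$ we can take $\psi\in\M_{1-l/r}$. Hence all matrices in $\h^{r+1}$ are small.

Reduction modulo the maximal ideal of $R$ does not change symbols. It therefore maps $\h$ onto the corresponding algebra for $A_0,B_0$. By Lemma~\ref{hol}, finitely many elements of $\h^{r+1}$, stacked together, form a matrix with a left inverse over the local ring $R$. It follows that $w=Hw$ with $\ord H<0$. Since $E-H$ is invertible, $w=0$. This contradiction proves that $\tilde N=0$.

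{\it Step 5. Return to $N$.} By $\tilde N=0$, each unit row is a finite $\M$-combination of the $\D$-linear relations among the components of $a$. Truncate the coefficients of this combination, with an error of negative order. Then keep only the integer powers of $T$, and multiply on the left by a high power $T^\kappa$. This gives $T^\kappa a\in\D_{\kappa-1}a$.

Let $\D'\subset\D$ be generated by $R$, $\partial/\partial x$ and the $\partial/\partial u^i_k$ with $k\le p+1$. Since $a$ has order $\le p$, we have $\D_la=\D'_la$ for all $l$. This is a good filtration of $N$ over $\D'$, and $\gr\D'=R[\xi_x,\xi_{ik}]$. The radical $J$ of the annihilator of $\gr N$ contains
$$
\xi_{i,p+1}\qquad\text{and}\qquad\tau=\xi_x+\sum_{i,\ k\le p+1}u^i_{k+1}\xi_{ik}.
$$

We now use Gabber's theorem~\cite{Gab}: if the graded ring of a filtered ring is a commutative Noetherian $\mathbb Q$-algebra, then for any module with a good filtration the radical of the annihilator of the graded module is closed under the Poisson bracket. Since $\{\xi_{i,k+1},\tau\}=\xi_{ik}$ for $k\le p$, the ideal $J$ contains all $\xi_{ik}$, and then also $\xi_x$. So $\gr N$, and with it $N$, is finitely generated over $R$.
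\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The coefficients of a normalized expansion satisfy
\begin{equation}\label{rec}
\mathsf L(A_k,B_k)=\mathsf Q_k(A_1,B_1,\dots,A_{k-1},B_{k-1}).
\end{equation}
Here $\mathsf L$ is the linearization of \eqref{zcr} and \eqref{slice} at $A_0,B_0$, acting on pairs of order $\le p$. The $\mathsf Q_k$ are differential polynomials without constant term, and $\mathsf Q_1=0$.

Apply Proposition~\ref{finite} with $R=K$. For $N$ take the space generated by symbols for the derivatives of $a,b$, modulo $\mathsf L(a,b)$ and its derivatives. We find that all derivatives of $a,b$ of some order $\kappa$ are $K$-linear combinations of lower ones and of derivatives of $\mathsf L(a,b)$. Shrink $U$ so that the coefficients are holomorphic. A solution of \eqref{rec} then obeys a closed linear system of total differential equations on $U$. Hence $\ker\mathsf L\cong H^1$ is finite-dimensional. By induction on $k$, we also see that every normalized expansion given near a point of $U$ extends to all of $U$.
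\end{proof}

\section{Extension. From power series to analytic families}

\begin{proposition}\label{approx}
A normalized expansion of infinite length agrees, to any prescribed length, with an analytic family defined near any point of $U$ outside a proper analytic subset.
\end{proposition}

\begin{proof}
Let $Y$ stand for the list of components of $A,B$, and let $Y(\lambda)=\sum Y_k\lambda^k$ be the given series. Consider polynomials over $K[\lambda]$ in symbols $Y_I$ for the partial derivatives with respect to the coordinates of order $\le p$. The index $I$ also specifies a component, and $|I|$ is the number of differentiations. Substitution of $Y(\lambda)$ is a homomorphism $P\mapsto\bar P$ into $K[[\lambda]]$, with kernel $\mathfrak p$.

{\it Step 1. A relation with the right differential.} Let $R$ consist of the quotients $\bar P/\bar P'$ that lie in $K[[\lambda]]$. It is a discrete valuation ring, and its elements have finite order. Let $N$ be the free $R$-module on symbols $\delta Y_I$ modulo the differentials
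$$
\delta P=\sum_I\overline{\partial P/\partial Y_I}\;\delta Y_I,\qquad P\in\mathfrak p .
$$
Then $Y(\lambda)+\delta Y$ satisfies the assumptions of Proposition~\ref{finite}. So for some $\kappa$ and every $J$ with $|J|=\kappa$, an expression $\delta Y_J-\sum_{|I|<\kappa}c_{JI}\delta Y_I$ with $c_{JI}\in R$ is an $R$-combination of these differentials. Clearing a common denominator, we obtain $P_J\in\mathfrak p$ with
$$
\delta P_J=\lambda^h\omega\Bigl(\delta Y_J-\sum_{|I|<\kappa}c_{JI}\,\delta Y_I\Bigr),
$$
where $\omega$ is a unit of $R$.

{\it Step 2. Rescaling.} Following the idea of Tougeron's implicit function theorem~\cite{Tou}, take $e$ greater than both $h$ and the prescribed length. Substitute $Y=\sum_{k<e}Y_k\lambda^k+\lambda^ez$, and let $z(\lambda)$ correspond to $Y(\lambda)$. The Taylor expansion about $z(\lambda)$ shows that $P_J$ becomes divisible by $\lambda^{e+h}$. The quotient $\tilde P_J$ is a polynomial over $K[\lambda]$ in the $z_I$. It vanishes at $z(\lambda)$, and its differential there is $\omega(\delta z_J-\sum c_{JI}\delta z_I)$.

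{\it Step 3. Removing higher derivatives.} The $\tilde P_J$ may involve derivatives up to some order $\rho\ge\kappa$. Differentiate them $l>2\rho$ times in all possible ways, and put $\kappa'=\kappa+l$. In the resulting polynomials, each $z_I$ with $|I|>\kappa'$ occurs linearly, with a coefficient that involves only derivatives of order $\le2\rho-\kappa<\kappa'$. (For prolongation arguments of this kind, compare~\cite{Mal}.) These coefficients vanish at $z(\lambda)$, because the differential there has order $\kappa'$.

Delete those terms. We get polynomials $Q_J$, $|J|=\kappa'$, of order $\le\kappa'$ and vanishing at $z(\lambda)$. Their Jacobian at $z(\lambda)$ with respect to the derivatives of order $\kappa'$ is $\omega E$.

Let $t=(t_\alpha)$ be a finite list of coordinates containing all those that occur in the $Q_J$ and in equation \eqref{zcr}. Take any point $t^0$ at which the coefficients of the $Q_J$ are holomorphic and $\omega|_{\lambda=0}$ is holomorphic and nonzero. By the implicit function theorem, the vector $Z=(z_I)_{|I|<\kappa'}$ formally satisfies an analytic system
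\begin{equation}\label{pfaff}
\partial Z/\partial t_\alpha=f_\alpha(t,\lambda,Z).
\end{equation}
Here $f_\alpha=0$ for the coordinates of order $>p$.

{\it Step 4. Integration.} Let $\mathfrak a$ be the ideal of all convergent germs in $(t,\lambda,Z)$ that vanish on the formal solution. It contains the components of \eqref{zcr}. The fields $\xi_\alpha=\partial/\partial t_\alpha+f_\alpha\cdot\partial/\partial Z$ preserve $\mathfrak a$ and commute modulo $\mathfrak a$.

Artin's theorem~\cite{Art} says that a formal power series solution of finitely many analytic equations agrees, to any order, with a convergent one. Applied at $t=t^0$ to generators of $\mathfrak a$, it gives an analytic curve $(t^0,\lambda,\zeta(\lambda))$ in the zero set of $\mathfrak a$, with the same initial point as the formal curve. Transport this curve by the flows of the $\xi_\alpha$. The flows preserve the zero set and commute on it. So we obtain an analytic solution of \eqref{pfaff} on which $\mathfrak a$ vanishes. Its part $z$ gives the required family $\sum_{k<e}Y_k\lambda^k+\lambda^ez$.
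\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii) and (iv)]
We may normalize all expansions, and then they are defined on $U$. Fix a linear map that is a right inverse to $\mathsf L$ on its image. By \eqref{rec}, a normalized expansion is determined by a sequence $h_1,h_2,\ldots$ in the finite-dimensional space $\ker\mathsf L$. Its $k$th coefficient depends polynomially on $h_1,\dots,h_k$. Solvability of the $k$th equation is a system of polynomial conditions on $h_1,\dots,h_{k-1}$.

A countable system of polynomial equations over $\mathbb C$ is solvable whenever all its finite subsystems are~\cite{Lang}. For (iii), add the equations that fix the given initial part. We obtain an expansion of infinite length. Proposition~\ref{approx} gives an analytic family, and a gauge transformation restores the original initial part.

For (iv), note that the truncation of length $e$ is nontrivial exactly when $h=(h_1,\dots,h_e)\ne0$. Add instead the equation $h\cdot h'=1$, with new unknowns $h'$. This yields an analytic family with a nontrivial truncation, so its parameter is nonremovable. Conversely, a family with a nonremovable parameter has a nontrivial truncation by Proposition~\ref{removal}, and (i) brings it to order $\le p$.
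\end{proof}

\begin{remark}
For each $e$, then, either finitely many steps of the procedure of~\cite{M10}, carried out at order $p$, exclude nontrivial terms up to $\lambda^e$ in all jet orders, or an analytic spectral parameter exists. The proof does not bound $e$ or the number of steps.
\end{remark}

\section{Examples. Dispersive and hyperbolic equations}

In this section the letters have their customary meaning for each equation. The absence of stable lines does not depend on the coordinates used on the diffiety. We repeatedly use that the operators preserving a given line are closed under commutators and $K$-linear combinations.

\begin{example}
A scalar evolution equation $u_t=f$ of order $n\ge2$ is of Kovalevskaya type with respect to the space variable $x$. Rescaling the $k$th $x$-derivative by $T^{k/n}$, where now $T=D_t$, gives $\ell=MT^{1/n}+\dots$. The eigenvalues of $M$ are the $n$th roots of $1/f_{u_n}$. So all $\mu_j=1$, and the only characteristic direction is $D_x$.

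Return to the usual evolutionary form. The descent in the proof of Lemma~\ref{centr} shows that an $\hat D_x$-stable line is stable under $\ad C$, and hence under all $\ad\hat D_x^kC$. Theorem~\ref{main} therefore applies whenever $\g$ is semisimple and is generated by the cyclic basis $\hat D_x^kC$ of~\cite{Sak}.
\end{example}

\begin{example}
The test case of~\cite{Cie,M10} is the inhomogeneous nonlinear Schr\"odinger system
$$
q_t=(fq)_{xx}+2qr,\quad p_t=-(fp)_{xx}-2pr,\quad r_x=f(pq)_x+2f_xpq,
$$
where $f(t,x)\ne0$. It has the $\mathfrak{sl}(2)$-valued representation
$$
A_0=\begin{pmatrix}0&q\\-p&0\end{pmatrix},\qquad
B_0=\begin{pmatrix}r&(fq)_x\\(fp)_x&-r\end{pmatrix}.
$$
Solve for the $x$-derivatives of $q,q_x,p,p_x,r$, and rescale $q_x,p_x$ by $T^{1/2}$, where $T=D_t$. Then $\ell=MT^{1/2}+\dots$, with eigenvalues $\pm f^{-1/2}$, $\pm(-f)^{-1/2}$ and $0$. So again we have to exclude $\hat D_x$-stable lines.

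Use as coordinates $x,t$, the $x$-derivatives $q_k,p_k$ and the $t$-derivatives $r_l$. The functions $D_xr_l$ do not involve any $r_{l'}$, because $r$ cancels in the $t$-derivative of a monomial of equal degrees in $p$ and $q$. Let $\rho$ stand for any field $\sum h_l\,\partial/\partial r_l$ with coefficients independent of the $r_{l'}$. Such fields commute with one another, and $\ad\hat D_x$ preserves this class.

A stable line is preserved by $\partial/\partial q_k$ and $\partial/\partial p_k$ for large $k$. Repeated commutation with $\hat D_x$ shows that it is preserved by operators $\ad E_{12}+\rho$ and $\ad E_{21}+\rho'$. Their iterated commutators span $\ad\mathfrak{sl}(2)$, so no such line exists.

Theorem~\ref{main} thus applies for every $f$. All deformations are found at one finite jet order, and every unobstructed expansion begins an analytic family. We have not compared this order with the second order used in~\cite{M10}.
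\end{example}

\begin{example}
The Gauss equation $u_{\xi\eta}=\sin u$ of pseudospherical surfaces has simple characteristics $D_\xi,D_\eta$. Take
$$
A_0=\begin{pmatrix}1&-u_\xi/2\\u_\xi/2&-1\end{pmatrix},\qquad
B_0=\frac14\begin{pmatrix}\cos u&\sin u\\\sin u&-\cos u\end{pmatrix}=B'\cos u+B''\sin u .
$$
Let $u_k$ be the $\xi$-derivatives of $u$, and give $u_k$ the weight $k$. On functions of the $u_k$, $k\ge1$, the operator $D_\eta$ acts as $\cos u\,Z'+\sin u\,Z''$, where the fields $Z',Z''$ lower the weight by one.

Descending from the high $\eta$-derivatives, we find that an $\hat D_\eta$-stable line is preserved by $\partial/\partial u$. Hence it is preserved by $Z'-\ad B'$ and $Z''-\ad B''$. Long commutators of $Z',Z''$ annihilate any given function, while those of $B',B''$ span $\mathfrak{sl}(2)$. So no stable line exists. A rotation through the angle $u/2$ is a gauge transformation that exchanges the roles of $\xi$ and $\eta$, up to constant factors and signs. The representation is therefore nonresonant.
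\end{example}

\begin{example}
Some restriction on $A_0,B_0$ is necessary. For the equation $u_y=0$ take $A_0=E_{12}+uE_{21}$ and $B_0=0$. Here $\hat D_y=D_y$ preserves every constant line. The form $fE_{21}\,dx$ is a cocycle for every $f$ independent of $y$. It is a coboundary only if $f=-\frac12D_x^3\beta+2uD_x\beta+u_1\beta$ for some $\beta$, and then $f$ is affine in its highest derivative. So the functions $f=u_k^2$, $k\ge1$, give independent classes, and $H^1$ is infinite-dimensional. Whether part (iii) of Theorem~\ref{main} holds for resonant representations is not settled here.
\end{example}

\end{document}
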